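\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ggo{\mathfrak g}
\newcommand\zz{\mathfrak z}
\newcommand\aff{\mathfrak{aff}(\mathbb R)}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cR{\mathcal R}
\newcommand\dd{\mathrm d}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ric}{ric}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Strict conformal Killing-Yano 2-forms on Lie groups]{Strict conformal Killing-Yano 2-forms on Lie groups: dimensions five and seven, and the Killing case}
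\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all $5$-dimensional metric Lie algebras with a strict conformal Killing-Yano (CKY) $2$-form, with no assumption on the center. The list contains new non-closed examples with trivial center, two of them on Lie algebras with no Sasakian structure. In every dimension, we prove that a strict CKY $2$-form on a metric Lie algebra whose co-differential is dual to a Killing vector is closed, and is an explicit deformation of a Sasakian structure. In dimension $7$ we prove that all strict CKY $2$-forms are of this kind.
\end{abstract}

\maketitle

\section{Introduction}

A $2$-form $\omega$ on an $n$-dimensional Riemannian manifold is \emph{conformal Killing-Yano} (CKY) if
\begin{equation}\label{cky}
(\nabla_x\omega)(y,z)=\gamma(x,y,z)+\la x,y\ra\theta(z)-\la x,z\ra\theta(y)
\end{equation}
for a $3$-form $\gamma$ and a $1$-form $\theta$. Necessarily $\gamma=\frac13\dd\omega$ and $\theta=-\frac1{n-1}\dd^*\omega$. The form is \emph{Killing-Yano} (KY) if $\theta=0$, and \emph{strict} otherwise. We write $\xi$ for the vector dual to $\theta$. The equation goes back to Tachibana \cite{Ta}, and the fundamental form of a Sasakian manifold is the basic strict solution \cite{Se}.

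We consider left invariant solutions on Lie groups with left invariant metrics. Andrada, Barberis and Dotti \cite{ABD} found all of them in dimension $3$. Andrada and Dotti \cite{AD} proved that strict solutions occur only in odd dimension. They also described those with $\xi$ in the center $\zz$ of the Lie algebra, as central extensions built from invertible KY tensors with closed inverse. The $2$-step nilpotent and almost abelian cases are treated in \cite{ABD,dBM} and \cite{AD}.

In dimension $5$, Herrera and Origlia \cite{HO} classified the strict solutions under either of the hypotheses $\xi\in\zz$ or $\dim\zz>1$. In the second case they found the first examples on non-Sasakian Lie algebras. This leaves the case $\zz=0$, and the case of a $1$-dimensional center not containing $\xi$, which they pose as an open problem in \cite[Section 6]{HO}. Their survey \cite{HO2} reports the same two cases as the known ones in this dimension.

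We remove these hypotheses and go beyond dimension $5$.
\begin{itemize}
\item In dimension $5$ we give the complete classification (Theorem \ref{main5}). The non-closed solutions form one $3$-parameter family. Its members with nonzero center are the $2$-parameter family of \cite{HO}.
\item In every dimension, we show that $\xi$ is Killing if and only if $\omega$ is closed, if and only if the structure is a deformation of a Sasakian one (Theorem \ref{mainK}). This covers the case $\xi\in\zz$, and shows that the KY tensors in the construction of \cite{AD} are always parallel.
\item In dimension $7$ we show that every strict solution is closed (Theorem \ref{main7}).
\end{itemize}
We do not decide whether non-closed strict solutions exist in dimension $n\geq9$; see Remark \ref{open}.

Section 2 contains the structure equations and a quadratic identity for $\dd\omega$. Section 3 deals with the case where $\xi$ is Killing. Sections 4 and 5 deal with dimensions $5$ and $7$.

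\section{Left invariant CKY 2-forms on Lie groups}

\subsection{Structure equations}
Let $(\ggo,\la\cdot,\cdot\ra)$ be a metric Lie algebra of dimension $n$. We identify a $2$-form $\omega=\la T\cdot,\cdot\ra$ with the skew-symmetric tensor $T$. The following result is from \cite[Section 4]{AD}; see also \cite[Section 2]{HO}.

\begin{thm}\label{AD}
If $T$ is a strict CKY tensor with associated vector $\xi$, then $\ker T=\RR\xi$ and $\nabla_\xi\xi=0$.
\end{thm}

We scale $T$ so that $|\xi|=1$, and put $H=\xi^\perp$. Define operators on $H$ by
\[
Fx=\nabla_x\xi,\qquad \Omega=\nabla_\xi,\qquad D=\ad_\xi=\Omega-F,\qquad \Sigma=F-F^t .
\]
For $x,y\in H$ let $N_xy$ be the $H$-component of $\nabla_xy$. With $\sigma=\dd\theta=\la\Sigma\cdot,\cdot\ra$ we have
\begin{equation}\label{bracket}
[\xi,x]=Dx,\qquad [x,y]=N_xy-N_yx-\sigma(x,y)\xi\qquad(x,y\in H).
\end{equation}
Conversely, suppose a bracket has the form \eqref{bracket} with all $N_x$ skew-symmetric. The Koszul formula then gives $\nabla_\xi\xi=0$, shows that $N$ has the above meaning, and yields
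\begin{equation}\label{FO}
2F=\Sigma-D-D^t,\qquad 2\Omega=\Sigma+D-D^t .
\end{equation}
Splitting \eqref{cky} along $\RR\xi\oplus H$ gives the next lemma.

\begin{lem}\label{split}
Let $\xi$ be a unit vector with $\nabla_\xi\xi=0$, and let $T$ be skew-symmetric with $T\xi=0$. On $H$ put
\[
B=[\Omega,T],\qquad \beta=\la B\cdot,\cdot\ra,\qquad \psi(x,y,z)=\la[N_x,T]y,z\ra .
\]
Then $T$ is CKY with associated vector $\xi$ if and only if $TF=1+B$ and $\psi$ is a $3$-form. In that case $\gamma=\theta\wedge\beta+\psi$.
\end{lem}

From now on $T$ is a strict CKY tensor, regarded as an invertible operator on $H$. We have
\begin{equation}\label{FS}
F=T^{-1}(1+B),\qquad \Sigma=2T^{-1}+[T^{-1},B],\qquad \mathcal L_\xi\omega=3\beta .
\end{equation}
In particular $\tr F=0$, and $\Sigma\neq0$ because $\tr(T\Sigma)=2(n-1)$. If $V\subset H$ is invariant under $T$, $\Omega$, $F$ and all $N_x$ with $x\in V$, then $\RR\xi\oplus V$ is a subalgebra, and $T$ restricts to a CKY tensor on it with the same $\xi$.

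The Lefschetz argument below is borrowed from nearly Sasakian geometry \cite{DDY}.

\begin{lem}\label{lef}
If $\psi=0$ and $n\geq7$, then $\beta=0$.
\end{lem}

\begin{proof}
Suppose $\beta\neq0$. The equation $\dd\gamma=0$ gives $\sigma\wedge\beta=0$ on $H$. The wedge product with a $2$-form of rank at least $6$ is injective on $2$-forms. The wedge product with a $2$-form of rank $4$ kills only $2$-forms in the second exterior power of its support. So the common kernel of $\sigma$ and $\beta$ has codimension at most $4$ in $H$, and contains some $x\neq0$. By \eqref{FS}, $0=\Sigma x=(2-B)T^{-1}x$. This is impossible since $B$ is skew-symmetric.
\end{proof}

\subsection{Curvature identities}
Extend all tensors complex multilinearly, and let $E_a\subset\ggo_\CC$ be the eigenspace of $T$ for the eigenvalue $ia$. Vectors in $E_a$ are said to have \emph{weight} $a$. Thus $E_0=\CC\xi$, $\overline{E_a}=E_{-a}$, and $\la E_a,E_b\ra=0$ unless $a+b=0$. In formulas involving weights, $x,y,z,w$ have weights $a,b,c,d$. Equation \eqref{cky} reads
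\begin{equation}\label{weights}
i(b+c)\la\nabla_xy,z\ra=\gamma(x,y,z)+\la x,y\ra\theta(z)-\la x,z\ra\theta(y).
\end{equation}
Hence
\begin{equation}\label{pair}
\gamma(E_b,E_{-b},\cdot)=0\quad\text{for all } b .
\end{equation}
Write $F(x,y)=\la\nabla_x\xi,y\ra$. It vanishes if $ab=0$, and otherwise equals $\frac ib(\la x,y\ra+\beta(x,y))$. Define a symmetric form $Q$ by
\[
Q(x,y)=\frac{a-b}{ab(a+b)}\,\beta(x,y)\quad\text{if } ab(a+b)\neq0,\qquad Q(x,y)=0\quad\text{otherwise}.
\]
Then $F(x,y)+F(y,x)=i(a+b)Q(x,y)$. So $\xi$ is Killing if and only if $Q=0$, if and only if $D$ is skew-symmetric.

Let $R(x,y,z,w)=\la([\nabla_x,\nabla_y]-\nabla_{[x,y]})z,w\ra$. For a bilinear form $P$ put
\[
\widehat P(x,y,z,w)=\la y,z\ra P(x,w)-\la y,w\ra P(x,z)-\la x,z\ra P(y,w)+\la x,w\ra P(y,z).
\]
The next lemma is the usual integrability condition of \eqref{cky}, written in an eigenbasis; compare \cite{Se,MT}.

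\begin{lem}\label{curv}
If $a+b+c+d\neq0$, then $R(x,y,z,w)=\widehat Q(x,y,z,w)$. For arbitrary weights,
\begin{equation}\label{nablagamma}
2(\nabla_x\gamma)(y,z,w)=\sum_{\mathrm{cyc}(y,z,w)}\bigl(i(c+d)R(x,y,z,w)-\la x,y\ra\sigma(z,w)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{cky} and using the Ricci identity gives
\[
i(c+d)R(x,y,z,w)=(\nabla_x\gamma)(y,z,w)-(\nabla_y\gamma)(x,z,w)+\widehat F(x,y,z,w).
\]
Add the same equation with $(x,y)$ and $(z,w)$ interchanged. Since $\dd\gamma=0$, we get
\[
i(a+b+c+d)R=\widehat{F+F^t}=i(a+b+c+d)\widehat Q .
\]
Taking instead the cyclic sum over $y,z,w$, and using $\dd\gamma=0$ again, gives \eqref{nablagamma}.
\end{proof}

\begin{prop}\label{key}
Let $y\in E_b$ with $b\neq0$ and $\la y,\bar y\ra=1$. Let $x\in E_a$ and $w\in E_d$ be orthogonal to $y$ and $\bar y$, with $a+d\neq0$. Let $u$ run over a unitary basis of eigenvectors of $T$, and let $e$ be the weight of $u$. Then
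\[
\sum_{e\neq-b}\frac{\gamma(x,y,u)\,\gamma(\bar u,\bar y,w)}{b+e}+\sum_{e\neq b}\frac{\gamma(x,\bar y,u)\,\gamma(\bar u,y,w)}{b-e}=-b\,Q(x,w).
\]
\end{prop}

\begin{proof}
By \eqref{pair}, $(\nabla_x\gamma)(y,\bar y,w)=-\gamma(\nabla_xy,\bar y,w)-\gamma(y,\nabla_x\bar y,w)$, and the components of $\nabla_xy$ in $E_b$ and of $\nabla_x\bar y$ in $E_{-b}$ do not contribute. By \eqref{weights} this is $i$ times the left-hand side. On the other hand, Lemma \ref{curv} gives $R(x,y,\bar y,w)=Q(x,w)=-R(x,\bar y,w,y)$. So \eqref{nablagamma} gives $(\nabla_x\gamma)(y,\bar y,w)=-ib\,Q(x,w)$.
\end{proof}

\section{CKY tensors whose associated vector is Killing}

By Lemma \ref{split} and \eqref{FO}, a skew-symmetric $T$ with kernel $\RR\xi$ is a \emph{closed} CKY tensor with associated vector $\xi$ if and only if \eqref{bracket} holds and
\begin{equation}\label{closed}
D^t=-D,\qquad \Sigma=2T^{-1},\qquad [D,T]=0,\qquad [N_x,T]=0\quad(x\in H).
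\end{equation}
Sasakian structures are the case $T^2=-1$ on $H$.

Let $(\la\cdot,\cdot\ra_0,J,\xi)$ be Sasakian. Let $L$ be a positive definite symmetric operator on $H$ commuting with $J$, $D$ and all $N_x$. Replace the inner product on $H$ by $\la L\cdot,\cdot\ra_0$, and put $T=LJ$. The operators $D$ and $N_x$ remain skew-symmetric, so \eqref{closed} holds. We call the result a \emph{deformed Sasakian structure}. Every closed strict CKY tensor arises in this way: take $L=(-T^2)^{1/2}$ and reverse the construction.

\subsection{The case $\beta=0$}
Here $F=T^{-1}$ and $\Sigma=2T^{-1}$. The operator $D$ is skew-symmetric and commutes with $T$. Give $H$ the second inner product $h(x,y)=\la T^{-1}x,T^{-1}y\ra$. Write $N_x=\Lambda_x+A_x$, where $\Lambda_x$ is the part of $N_x$ preserving each $E_b$. Put
\[
\Lambda_\xi=D,\qquad \phi(x,y)=\phi_xy=A_xy-A_yx .
\]

\begin{lem}\label{torsion}
If $\beta=0$, then $\psi(x,y,z)=0$ unless $a+b+c=0$, and $h(\phi(x,y),z)=-\frac{i}{abc}\psi(x,y,z)$. Every $\Lambda_v$, $v\in\ggo$, annihilates $h$, $T$, $\psi$ and $\phi$.
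\end{lem}

\begin{proof}
We have $\la[N_x,T^{-1}]y,z\ra=-\psi(x,y,z)/bc$. So $\dd\sigma=0$ gives $(a+b+c)\psi(x,y,z)=0$. By \eqref{weights}, $\la A_xy,z\ra=\frac ia\psi(x,y,z)$, and the formula for $\phi$ follows.

It remains to show that $\Lambda_v\psi=0$. For $v=\xi$ this holds because $e^{t\ad_\xi}$ is an isometric automorphism preserving $T$. For $v=x$ of weight $a\neq0$, we need only evaluate $\Lambda_x\psi$ on $y,z,w\in H_\CC$ with $b+c+d=0$. There $A_x\psi$ vanishes, because $A_x$ shifts weights by $a$. Also $\nabla_x\gamma$ vanishes there by Lemma \ref{curv}, since $Q=0$ and the total weight is $a$. Hence $\Lambda_x\psi=0$.
\end{proof}

For $x,y\in H$ put $\cR(x,y)=[\Lambda_x,\Lambda_y]-\Lambda_{[x,y]}$. By Lemma \ref{torsion}, the $H$-component of the Jacobi identity is
\begin{equation}\label{bianchi}
\sum_{\rm cyc}\cR(x,y)z=\sum_{\rm cyc}\phi(\phi(x,y),z).
\end{equation}
The right-hand side is a $4$-form with respect to $h$, so $h(\cR(x,y)z,w)$ is symmetric in the two pairs. Since $\cR(z,w)$ preserves weights, it follows that $\cR(x,y)=0$ unless $a+b=0$. Let $\ric$ be the Ricci tensor of $\cR$ with respect to $h$.

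The next argument is close to the proofs that semisimple contact Lie algebras have rank one \cite{BW} and that no Lie algebra of dimension at least $5$ is Sasaki-Einstein \cite{Di}.

\begin{lem}\label{myers}
If $\beta=0$ and $\ric(x,x)+\frac14|\phi_x|_h^2>0$ for all nonzero $x\in H$, then $n=3$.
\end{lem}

\begin{proof}
The tensors $h$, $\phi$, $\sigma$ and the connection $\Lambda$ descend to the local quotients of the group by the flow of $\xi$. There $\Lambda$ is a metric connection with parallel skew-symmetric torsion $-\phi$ and curvature $\cR$. The Levi-Civita connection of $h$ is $\Lambda+\frac12\phi$, and its Ricci tensor is $\ric(x,x)+\frac14|\phi_x|_h^2$; see \cite{FI}. The form $\sigma=-2h(T\cdot,\cdot)$ is co-closed there, because it is $\Lambda$-parallel and $\tr(T\phi_x)=0$.

Consider the left invariant metric $h+\epsilon^2\theta^2$. By O'Neill's formulas \cite[Chapter 9]{Be}, its Ricci tensor is positive on $\xi$ and has no mixed terms. On $H$ it differs from that of the quotient by $O(\epsilon^2)$. So it is positive definite for small $\epsilon$, and $\ggo$ is compact semisimple by Myers' theorem. The kernel of $\dd\theta$ is the centralizer of the Killing form dual of $\theta$, and this kernel is $\RR\xi$. Hence $\ggo$ has rank one.
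\end{proof}

The positivity argument that follows is in the spirit of Gray's work on nearly K\"ahler manifolds \cite{Gr}.

\begin{prop}\label{beta0}
If $\beta=0$, then $\omega$ is closed.
\end{prop}

\begin{proof}
Suppose $\psi\neq0$. By Lemma \ref{torsion}, the orthogonal complement of $\ker\psi$ in $H$ is invariant under $T$, $D$ and all $N_x$. Passing to the corresponding subalgebra, we may assume that $\phi_x\neq0$ for all $x\neq0$. By Lemma \ref{myers} it suffices to show that $\ric\geq0$, since $\psi=0$ when $n=3$.

All norms and adjoints below refer to the Hermitian extension of $h$. The operator $\ric$ preserves each $E_a$. Let $x\in E_a$ be an eigenvector with eigenvalue $\lambda$. Then $\lambda x=\sum_u\cR(x,\bar u)u$, where $u$ runs over a unitary basis of $E_a$. We have
\[
\phi_{\cR(x,\bar u)u}=[\cR(x,\bar u),\phi_u],\qquad \phi_x^*=-\phi_{\bar x},\qquad \cR(x,\bar u)=\cR(u,\bar x)^* .
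\]
Therefore
\begin{equation}\label{trace}
\lambda|\phi_x|^2=\sum_u\tr\bigl(\cR(u,\bar x)^*C_u\bigr),\qquad C_u=[\phi_{\bar x},\phi_u].
\end{equation}
Since $\phi(u,\bar x)=0$, identity \eqref{bianchi} gives
\[
C_uz=\cR(u,\bar x)z+\cR(\bar x,z)u+\cR(z,u)\bar x .
\]
On $E_c$ with $c\neq\pm a$ we get $C_u=\cR(u,\bar x)$, so $E_c$ contributes a sum of squares to \eqref{trace}. For $z\in E_a$ put $P_{uz}=\cR(u,\bar x)z$. Then $C_uz=P_{uz}-P_{zu}$, so $E_a$ contributes $\frac12\sum_{u,z}|P_{uz}-P_{zu}|^2$. Both factors in \eqref{trace} are skew-symmetric for $h$, so $E_{-a}$ contributes the same amount. Hence $\lambda\geq0$.
\end{proof}

\subsection{The general case}

\begin{prop}\label{noKY}
A metric Lie algebra with a closed strict CKY tensor has no nonzero KY tensor.
\end{prop}

\begin{proof}
Let $T$ be closed and strict, and let $K\neq0$ be KY. Then $T+K$ is CKY with the same $\xi$, so $K\xi=0$. By Lemma \ref{split} and \eqref{closed}, $KT^{-1}=[\Omega,K]$, and the operators $K_x=[N_x,K]$ define a $3$-form $\la K_xy,z\ra$ on $H$. As $KT^{-1}$ is skew-symmetric, $K$ anticommutes with $T$. So does $K_x$, and total skew-symmetry then gives $K_{Tx}=K_xT$.

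Let $V$ be a common eigenspace of $T^2$ and $K^2$ on which $K\neq0$. Let $P_x$ be the compression of $K_x$ to $V$. The compression of $[N_x,K^2]$ to $V$ vanishes, so $P_x$ anticommutes with $K$ for every $x\in H$. Then $P_{Tx}=P_xT$ both anticommutes and commutes with $K$, so $P_x=0$. By total skew-symmetry, $K_xy=0$ for $x,y\in V$. It follows that $N_x$ preserves $V$ for $x\in V$. Also $[\Omega,K^2]=0$, so $\Omega$ preserves $V$. We may therefore assume $H=V$.

Now $T=aJ$ with $a>0$ and $J^2=-1$. The map $K$ is antilinear and $K^2$ is a negative scalar, so $m=\dim_\CC H$ is even. The skew-Hermitian operators $N_x$ commute with $K$, so their complex traces vanish. Since $[D,K]=3KT^{-1}=\frac3aJK$, the same applies to $D-\frac3{2a}J$. For $T$ we have $\phi=0$, so $\cR$ is a K\"ahler curvature tensor, and
\[
-i\ric(x,x)=\tr_\CC\cR(x,Jx)=\sigma(x,Jx)\tr_\CC D=-\frac{3im}{a^2}|x|^2 .
\]
Lemma \ref{myers} gives $m=1$, a contradiction.
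\end{proof}

\begin{thm}\label{mainK}
Let $\omega$ be a strict CKY $2$-form on a metric Lie algebra of any dimension, with $|\xi|=1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\xi$ is a Killing vector;
\item[(ii)] $\omega$ is closed;
\item[(iii)] the metric and $\omega$ form a deformed Sasakian structure.
\end{enumerate}
In that case $\zz\subset\RR\xi$, and there is no nonzero KY $2$-form.
\end{thm}

\begin{proof}
We have seen that (ii) and (iii) are equivalent and imply (i). Assume (i). The closure of $\{e^{t\ad_\xi}\}$ is a compact group of isometric automorphisms fixing $\xi$. The average $T_0$ of $T$ over this group is a CKY tensor with the same $\xi$, and $\mathcal L_\xi\omega_0=0$. By \eqref{FS} and Proposition \ref{beta0}, $T_0$ is closed. The difference $T-T_0$ is KY, so it vanishes by Proposition \ref{noKY}. This proves (ii). Finally, $\zz\subset\ker\dd\theta=\RR\xi$.
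\end{proof}

\begin{cor}
An invertible KY tensor $S$ on a metric Lie algebra, such that $\la S^{-1}\cdot,\cdot\ra$ is closed, is parallel.
\end{cor}

\begin{proof}
Form the central extension by the $2$-form $-2\la S^{-1}\cdot,\cdot\ra$, as in \cite{AD}. By Lemma \ref{split}, $S$ defines a strict CKY tensor on it with $\xi$ central. By Theorem \ref{mainK}, $[N_x,S]=0$ for all $x$.
\end{proof}

Theorem \ref{mainK} fails on general manifolds, as the nearly Sasakian $5$-manifolds of \cite{CD} show.

\section{$5$-dimensional Lie algebras admitting CKY 2-forms}

Let $n=5$. Choose a unitary basis $e_1,\bar e_1,e_2,\bar e_2$ of $H_\CC$ consisting of eigenvectors of $T$. Any three of these vectors include a conjugate pair, so $\psi=0$ by \eqref{pair}. Thus every $N_x$ commutes with $T$.

In both cases below $H$ will be identified with $\CC^2$. A unitary basis $x,z$ of $\CC^2$ gives an orthonormal basis $\xi$, $x_1=x$, $x_2=ix$, $z_1=z$, $z_2=iz$ of $\ggo$. We denote dual vectors by upper indices and omit zero brackets.

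\subsection{Closed forms}
Let $a,b,p>0$, $q\geq0$, $\delta\neq0$ and $\nu\in\{0,1\}$, with $a=b$ if $\nu=1$. Define $\mathfrak c^\nu_{a,b,\delta,p,q}$ by
\begin{equation}\label{famc}
\begin{aligned}
[\xi,x_1]&=\delta x_2, & [\xi,x_2]&=-\delta x_1,\\
[z_1,x_1]&=\tfrac{\nu p}2x_1+qx_2, & [z_1,x_2]&=-qx_1+\tfrac{\nu p}2x_2,\\
[z_2,x_1]&=-\tfrac{2\delta}{bp}x_2, & [z_2,x_2]&=\tfrac{2\delta}{bp}x_1,\\
[x_1,x_2]&=\nu pz_2+\tfrac2a\xi, & [z_1,z_2]&=pz_2+\tfrac2b\xi ,
\end{aligned}
\end{equation}
and put $\omega=a\,x^1\wedge x^2+b\,z^1\wedge z^2$. The underlying Lie algebras will be the three centerless Sasakian ones of Andrada, Fino and Vezzoni \cite{AFV}. Their computation covers the case $a=b$.

\begin{lem}\label{lemc}
Up to isometric isomorphism and the sign of $\omega$, these are exactly the strict CKY structures in dimension $5$ with $\xi$ unit, Killing and not central. The pair $\pm\omega$ determines the parameters.
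\end{lem}

\begin{proof}
By Theorem \ref{mainK}, \eqref{closed} holds. Use the complex structure $T(-T^2)^{-1/2}$ on $H$, and choose $x,z$ so that
\[
T=\diag(ia,ib),\qquad D=\diag(i\delta,i\delta'),\qquad a,b>0,\quad \delta\neq0,\quad|\delta|\geq|\delta'| .
\]
The map $N\colon H\to\mathfrak u(2)$ is equivariant under $e^{tD}$. This group fixes the diagonal entries and multiplies the $(1,2)$-entry by $e^{i(\delta-\delta')t}$.

Suppose $\delta'\neq0$. Then $N$ vanishes on $\CC x$, and $N_{\zeta z}$ is off-diagonal with $(1,2)$-entry complex linear in $\zeta$. So $[z_1,z_2]=\frac2b\xi$ and $[\CC z,\CC x]\subset\CC z$. The Jacobi identity for $z_1,z_2,x_1$ gives $\delta=0$, a contradiction.

Hence $\delta'=0$. Then $N_v$ is diagonal for $v\in\CC z$, and for some $\ell\in\CC$
\[
N_{\zeta x}=\begin{pmatrix}0&\ell\zeta\\-\bar\ell\bar\zeta&0\end{pmatrix}.
\]
The subalgebra $\RR\xi\oplus\CC z$ acts on $\CC x$ by a character $\chi$ with $\chi(\xi)=i\delta$ and $\operatorname{Re}\chi(\zeta z)=-\operatorname{Re}(\ell\zeta)$. Since $\chi([z_1,z_2])=0$, the bracket $[z_1,z_2]$ is not in $\RR\xi$. So there is a unique choice of the phase of $z$ with $[z_1,z_2]=pz_2+\frac2b\xi$ and $p>0$. Then $\chi(z_2)=-2i\delta/bp$, so $\ell$ is real and $\chi(z_1)=-\ell+iq$ with $q\in\RR$. Moreover $[x_1,x_2]=-2\ell z_2+\frac2a\xi$.

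The only remaining Jacobi identity, for $z_1,x_1,x_2$, is $\ell\,[z_1,z_2]=\ell\,[x_1,x_2]$. So either $\ell=0$, or $\ell=-p/2$ and $a=b$. This gives \eqref{famc}. All parameters were determined by $T$. Replacing $T$ by $-T$ reverses $\xi,x_2,z_2$, and changes only the sign of $q$.

Conversely, the brackets \eqref{famc} satisfy the Jacobi identity by the same computation. They have the form \eqref{bracket} with $\ell=-\nu p/2$, $N_{z_1}=\diag(iq,0)$ and $N_{z_2}=\diag(i\ell-2i\delta/bp,-ip)$. So \eqref{closed} holds.
\end{proof}

\subsection{Non-closed forms}
Let $r>0$, $\delta\in\RR$ and $0\leq\ve\leq1$. Put
\begin{equation}\label{ks}
\varrho=\sqrt{\delta^2+4r^2},\qquad k=\frac{1-\ve^2}{3+\ve^2},\qquad s=\frac{2(\ve\varrho-\delta)}{3+\ve^2}.
\end{equation}
Assume that $(3-\ve^2)\delta\neq2\ve\varrho$, and that $\delta>0$ if $\ve=0$. Define $\mathfrak n_{\delta,r,\ve}$ by
\begin{equation}\label{famn}
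\begin{aligned}
[\xi,x_1]&=\delta x_2+rz_2, & [\xi,x_2]&=-\delta x_1-rz_1,\\
[x_1,x_2]&=-\sqrt k\,rx_1-s\xi, & [z_1,z_2]&=\sqrt k\,\delta z_1+k\delta\xi,\\
[x_1,z_1]&=\sqrt k\,(\delta x_2+rz_2), & [x_1,z_2]&=-\sqrt k\,rz_1-kr\xi,\\
[x_2,z_1]&=-\sqrt k\,\delta x_1+kr\xi .
\end{aligned}
\end{equation}
Put $\omega=t_1\,x^1\wedge x^2+t\,(x^1\wedge z^2+z^1\wedge x^2)+t_2\,z^1\wedge z^2$, where
\begin{equation}\label{tt}
(t_1,t,t_2)=\tau\Bigl(\tfrac{3+\ve^2}2\varrho+2\ve\delta,\ 2\ve r,\ 3\varrho+\ve\delta\Bigr),\qquad
\tau=\frac{2(3+\ve^2)}{(\varrho+\ve\delta)\bigl((3-\ve^2)\delta-2\ve\varrho\bigr)} .
\end{equation}

\begin{lem}\label{cx}
Suppose $\xi$ is not Killing. Then there is an orthogonal complex structure $I$ on $H$, unique up to sign, that commutes with $T$ and $B$. It commutes with $F$, $\Omega$ and $D$, and $N_x=\alpha(x)I$ for some $\alpha\in H^*$.
\end{lem}

\begin{proof}
Since $Q\neq0$, the weights $\lambda_1,\lambda_2$ of $e_1,e_2$ satisfy $\lambda_1\neq\pm\lambda_2$. Proposition \ref{key} with $x=w=e_1$ and $y=e_2$ gives $\beta(e_1,e_2)\beta(e_1,\bar e_2)=0$. After interchanging $e_2$ and $\bar e_2$ if necessary, $\beta(e_1,e_2)=0\neq\beta(e_1,\bar e_2)$.

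Let $I_j$ act by $i$ on $e_j$, by $-i$ on $\bar e_j$, and by zero on the other plane. The orthogonal complex structures commuting with $T$ are $\pm I_1\pm I_2$, and only $\pm I$, with $I=I_1+I_2$, commute with $B$. By \eqref{FS} and \eqref{weights}, $I$ commutes with $F$ and $\Omega$.

Write $N_x=\alpha_1(x)I_1+\alpha_2(x)I_2$. From $\dd(\theta\wedge\beta)=0$ we get $\dd\beta=0$ on $H$. This says $(\alpha_1-\alpha_2)\wedge\la[I_1,B]\cdot,\cdot\ra=0$. Since $[I_1,B]$ is invertible, $\alpha_1=\alpha_2$.
\end{proof}

\begin{lem}\label{lemn}
Up to isometric isomorphism and the sign of $\omega$, the structures \eqref{famn}, \eqref{tt} are exactly the strict CKY structures in dimension $5$ with $\xi$ unit and not Killing. The pair $\pm\omega$ determines the parameters.
\end{lem}

\begin{proof}
Identify $(H,I)$ with $\CC^2$, and write $\alpha=\la v,\cdot\ra$. We first solve the Jacobi identity for \eqref{bracket}, where $N_x=\alpha(x)I$ and $D,\Sigma$ are complex linear. For triples containing $\xi$ it says
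\begin{equation}\label{J1}
\alpha\circ D=0,\qquad \Sigma D+D^*\Sigma=0 .
\end{equation}
For triples in $H$ it says
\[
\sum_{\rm cyc}\eta(x,y)Iz=\sum_{\rm cyc}\sigma(x,y)Dz,\qquad \eta=\alpha\wedge(\alpha\circ I)=\la-ivv^*\cdot,\cdot\ra .
\]
Evaluating on two vectors of type $(1,0)$ and one of type $(0,1)$, we see that this is equivalent to
\begin{equation}\label{J2}
\Sigma\adj(D)=vv^* ,
\end{equation}
where $\adj$ denotes the adjugate of a $2\times2$ matrix.

The matrix $D$ is singular. This follows from \eqref{J1} if $v\neq0$, and from \eqref{J2} and $\Sigma\neq0$ if $v=0$. Its real trace is zero, and it is not skew-Hermitian. So in a suitable unitary basis $Dz=0$ and $Dx=i(\delta x+rz)$, with $\delta\in\RR$ and $r>0$. By \eqref{J2}, $v$ is a complex multiple of $rx-\delta z$. Multiplying the basis by a common phase, we obtain
\[
D=i\begin{pmatrix}\delta&0\\ r&0\end{pmatrix},\qquad
\Sigma=i\begin{pmatrix}s&kr\\ kr&-k\delta\end{pmatrix},\qquad
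v=\sqrt k\,(rx-\delta z),
\]
with $s\in\RR$ and $k\geq0$. These data satisfy \eqref{J1} and \eqref{J2} for all such $s$ and $k$, and they give the brackets \eqref{famn}.

Next write $T=i\left(\begin{smallmatrix}t_1&t\\ \bar t&t_2\end{smallmatrix}\right)$. It commutes with all $N_x$. So by Lemma \ref{split} and \eqref{FO}, it is CKY with associated vector $\xi$ if and only if
\[
2T(\Sigma-D^*)-(\Sigma+D-D^*)T=2 .
\]
The imaginary part of the $(2,2)$-entry shows that $t$ is real. With $m=1+k$, the equation is then equivalent to
\begin{equation}\label{norm}
k\delta t_2-rmt=2
\end{equation}
together with
\[
\begin{pmatrix}-s&2r&-k\delta\\ -2rm&s+2m\delta&rm\\ rm&-2s-(k+2)\delta&-2kr\end{pmatrix}
\begin{pmatrix}t_1\\ t\\ t_2\end{pmatrix}=0 .
\]
The determinant of this matrix is $-2r\bigl(s^2+m\delta s+mk\delta^2+m(3k-1)r^2\bigr)$. It vanishes if and only if $(2s+m\delta)^2=m(1-3k)\varrho^2$. Put $\ve=(2s+m\delta)/m\varrho$. The condition becomes $\ve^2=(1-3k)/(1+k)$. Since $k\geq0$, this means that $|\ve|\leq1$ and \eqref{ks} holds.

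The matrix then has rank $2$. Indeed, its last two rows have the minor $r^2m(3k-1)$, and for $k=\frac13$ its first two rows have the minor $\frac23\varrho^2$. Substitution shows that its kernel consists of the vectors \eqref{tt} with $\tau$ arbitrary. Equation \eqref{norm} becomes
\[
\tau(\varrho+\ve\delta)\bigl((3-\ve^2)\delta-2\ve\varrho\bigr)=2(3+\ve^2).
\]
As $\varrho>|\delta|$, it is solvable exactly when $(3-\ve^2)\delta\neq2\ve\varrho$.

The numbers $\delta,r,s,k$ are determined by $\xi$ and $I$. Reversing either $\xi$ or $I$ replaces $(\delta,r,\ve)$ by $(-\delta,r,-\ve)$. So there is a unique choice of parameters in the stated range.
\end{proof}

\subsection{The vector space of CKY 2-forms}

\begin{prop}\label{unique}
If a $5$-dimensional metric Lie algebra has a strict CKY $2$-form $\omega$, then every CKY $2$-form on it is a multiple of $\omega$.
\end{prop}

\begin{proof}
Let $\omega'$ be CKY, and suppose that $\theta$ and $\theta'$ are independent. Put $\omega_t=\cos t\,\omega+\sin t\,\omega'$, with associated $1$-form $\theta_t$. By Theorem \ref{AD}, $*(\omega_t\wedge\omega_t)=f(t)\theta_t$ with $f$ continuous and nowhere zero. But $f(\pi)=-f(0)$, a contradiction. So it suffices to show that every KY tensor $K$ vanishes.

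If $\xi$ is Killing, this is Theorem \ref{mainK}. Otherwise, Lemma \ref{split} applied to $T+K$ shows that $K\xi=0$ and that $KF$ is skew-symmetric. Hence $KF^j=(F^t)^jK$ is skew-symmetric for all $j$, and $\la KF^ju,F^lu\ra=0$ for all $u\in H$ and all $j,l$. It remains to find a cyclic vector for $F$ on the real space $H$.

The complex $2\times2$ matrix $F=T^{-1}(1+B)$ is not scalar, since $B$ does not commute with $T$. It has no real eigenvalue $f$, since $1+B-fT$ is invertible. Its trace $-i(\lambda_1^{-1}+\lambda_2^{-1})$ is not real, so its eigenvalues are not conjugate. Thus its real minimal polynomial has degree $4$, and a cyclic vector exists.
\end{proof}

\subsection{Classification}

\begin{thm}\label{main5}
A $5$-dimensional metric Lie algebra admits a strict CKY $2$-form if and only if it is isometrically isomorphic to a member of one of the following disjoint classes:
\begin{enumerate}
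\item[(i)] the central extensions with $\xi\in\zz$ classified in \cite[Theorem 3.2]{HO};
\item[(ii)] the algebras $\mathfrak c^\nu_{a,b,\delta,p,q}$ of \eqref{famc};
\item[(iii)] the algebras $\mathfrak n_{\delta,r,\ve}$ of \eqref{famn}.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, different parameters give metric Lie algebras that are not isometrically isomorphic. The space of CKY $2$-forms is always $1$-dimensional. It consists of closed forms in {\rm(i)} and {\rm(ii)}, and its generator is not closed in {\rm(iii)}. The underlying Lie algebras in {\rm(ii)} and {\rm(iii)} are those of Table \ref{tab}.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{lllc}
\hline\hline
Family & Parameters & Lie algebra & $\dim\zz$\\
\hline
$\mathfrak c^0$ & $\delta>0$ & $\mathfrak{su}(2)\times\aff$ & 0\\
$\mathfrak c^0$ & $\delta<0$ & $\mathfrak{sl}(2,\RR)\times\aff$ & 0\\
$\mathfrak c^1$ & all & $\RR^2\ltimes\mathfrak h_3$ & 0\\
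\hline
$\mathfrak n$ & $\ve=1$ & $L_{5,9}$, \ $\RR^2\times\mathfrak{su}(2)$, \ $\RR^2\times\mathfrak{sl}(2,\RR)$ & 2\\
$\mathfrak n$ & $\ve<1$, $\delta\neq0$, $\Delta<0$ & $\mathfrak{su}(2)\times\aff$ & 0\\
$\mathfrak n$ & $\ve<1$, $\delta\neq0$, $\Delta>0$ & $\mathfrak{sl}(2,\RR)\times\aff$ & 0\\
$\mathfrak n$ & $\ve<1$, $\delta\neq0$, $\Delta=0$ & $\mathfrak e(2)\times\aff$ & 0\\
$\mathfrak n$ & $\ve<1$, $\delta=0$ & $\aff\ltimes\RR^3$ & 0\\
\hline
\end{tabular}
\medskip
\caption{Here $\Delta=s\delta+kr^2$. In the last row, $\aff$ acts as a Borel subalgebra of $\mathfrak{sl}(2,\RR)$ in the adjoint representation.}
\label{tab}
\end{table}

\begin{proof}
Everything except the table follows from Theorem \ref{mainK}, Lemmas \ref{lemc} and \ref{lemn}, and Proposition \ref{unique}.

In $\mathfrak c^0$, the vectors $\xi,x_1,x_2$ span a simple ideal, which is compact if and only if $\delta>0$. Its centralizer is a copy of $\aff$, spanned by $z_1-\frac q\delta\xi$ and $z_2+\frac2{bp}\xi$. In $\mathfrak c^1$, the vectors $x_1$, $x_2$, $[x_1,x_2]$ span a Heisenberg ideal, with abelian complement spanned by $\xi$ and $z_1$.

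For $\ve=1$ we have $k=0$ and $\delta=(r^2-s^2)/s$ with $s>0$. After reversing $\xi$ and rotating the center, \eqref{famn} is the algebra $\ggo_{r,s}$ of \cite[Section 5]{HO}, where it is identified.

Let $\ve<1$ and $\delta\neq0$. The vectors $\xi$ and $u_j=\delta x_j+rz_j$ span an ideal, with
\[
[\xi,u_1]=\delta u_2,\qquad[\xi,u_2]=-\delta u_1,\qquad[u_1,u_2]=-\delta\Delta\,\xi .
\]
It commutes with the copy of $\aff$ spanned by $z_1+\sqrt k\,\xi$ and $z_2$. All signs of $\Delta$ occur, since $\Delta=(r^2-2\delta^2)/3$ for $\ve=0$.

Let $\ve<1$ and $\delta=0$. Put $c=\sqrt k\,r$ and $w_\pm=z_1\pm\sqrt k\,\xi$. Then $w_+,z_2,w_-$ span an abelian ideal, on which $\ad_{x_2}=\diag(c,0,-c)$. The operator $\ad_{x_1}$ maps $w_-\mapsto2cz_2$, $z_2\mapsto-cw_+$ and $w_+\mapsto0$. A complementary copy of $\aff$ is spanned by $x_1-\frac s{4kr}w_-$ and $x_2-\frac s{2kr}z_2$.
\end{proof}

\begin{rem}
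By \cite{AFV}, the only centerless solvable Sasakian Lie algebra of dimension $5$ is $\RR^2\ltimes\mathfrak h_3$, whose commutator ideal is $\mathfrak h_3$. So the last two Lie algebras of Table \ref{tab} have no Sasakian structure. None of the centerless algebras in the table is unimodular. Hence the lists of \cite{HO} contain all the $5$-dimensional examples with compact quotients.
\end{rem}

\section{$7$-dimensional Lie algebras admitting CKY 2-forms}

\begin{thm}\label{main7}
Every strict CKY $2$-form on a $7$-dimensional metric Lie algebra is closed. Thus, up to scaling, the strict CKY structures in dimension $7$ are exactly the deformed Sasakian structures.
\end{thm}

\begin{proof}
By Theorem \ref{mainK}, it suffices to exclude $Q\neq0$. If $Q\neq0$, then $T^2$ has two or three distinct eigenvalues on $H$, and $\psi\neq0$ by Lemma \ref{lef}. Choose a unitary eigenbasis $e_j$, $e_{\bar\jmath}=\bar e_j$ $(j=1,2,3)$ of $H_\CC$, and denote components by subscripts. By \eqref{pair}, the only components of $\psi$ that can be nonzero have one index from each pair $\{j,\bar\jmath\}$.

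\medskip\noindent\emph{Two eigenvalues.}
We may assume that $e_1,e_2\in E_a$ and $e_3\in E_b$ with $a\neq\pm b$, and that $\beta_{13}\neq0=\beta_{23}$. Apply Proposition \ref{key} with $\{x,y\}=\{e_1,e_2\}$. Taking $w=e_3$ gives
\[
\beta(x,y)\,\beta(\bar y,e_3)=-a^2Q(x,e_3).
\]
Hence $\beta_{12}\beta_{\bar23}\neq0$ and $\beta_{\bar13}=0$. Taking $w=\xi$ gives
\[
\frac{\psi(x,y,e_3)\,\beta(\bar e_3,\bar y)}{a+b}+\frac{\psi(x,y,\bar e_3)\,\beta(e_3,\bar y)}{a-b}=0 .
\]
For $y=e_2$ we get $\psi_{12\bar3}=0$, and for $y=e_1$ we get $\psi_{123}=0$. So $\psi=0$, a contradiction.

\medskip\noindent\emph{Three eigenvalues.}
Let $\lambda_j$ be the weight of $e_j$. Let $j,k,l$ be indices, barred or not, one from each pair. Proposition \ref{key} with $(x,y,w)=(e_j,e_l,e_k)$ gives
\begin{equation}\label{7a}
\beta_{jl}\beta_{\bar lk}+\beta_{j\bar l}\beta_{lk}=-\lambda_l^2\,\frac{\lambda_j-\lambda_k}{\lambda_j\lambda_k(\lambda_j+\lambda_k)}\,\beta_{jk}.
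\end{equation}
Put $U_{jkl}=\psi_{jkl}\beta_{\bar k\bar l}+\psi_{j\bar k\bar l}\beta_{kl}$, so that $U_{jkl}=U_{jlk}=U_{j\bar k\bar l}$. The same proposition with $(x,y,w)=(e_j,e_k,\xi)$ gives
\[
\frac{U_{jkl}}{\lambda_k+\lambda_l}+\frac{U_{jk\bar l}}{\lambda_k-\lambda_l}=0 .
\]
Interchanging $k$ and $l$ changes the sign of the second term only. Therefore
\begin{equation}\label{7b}
U_{jkl}=0 .
\end{equation}

Choose $j,k$ with $\beta_{jk}\neq0$, and multiply \eqref{7a} by $\beta_{\bar\jmath\bar k}$. The right-hand side is real and nonzero, so one of the two terms on the left has nonzero real part. After relabelling, and interchanging some $e_j$ with $\bar e_j$, we have
\[
\operatorname{Re}\Pi\neq0,\qquad \Pi=\beta_{1\bar2}\beta_{2\bar3}\beta_{3\bar1}.
\]
Put $p_1=\psi_{\bar123}$, $p_2=\psi_{1\bar23}$ and $p_3=\psi_{12\bar3}$. By \eqref{7b}, $p_3\overline{\beta_{2\bar3}}=-p_2\beta_{2\bar3}$, and likewise for the cyclic permutations. So the $p_j$ have equal moduli, and $p_1p_2p_3(\Pi+\overline\Pi)=0$. Hence all $p_j$ vanish, and $\psi_{123}\neq0$. Now \eqref{7b} gives $\beta_{12}=\beta_{23}=\beta_{31}=0$.

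We evaluate $0=\dd\gamma=\sigma\wedge\beta+\dd\psi$ on $(e_3,\bar e_3,e_1,\bar e_2)$. The term $\dd\psi$ involves only $\la[\bar e_3,\bar e_2],\bar e_2\ra$ and $\la[e_3,e_1],e_1\ra$, which vanish by \eqref{weights}. On $H_\CC$ we have
\[
\sigma(x,y)=i\Bigl(\frac1b-\frac1a\Bigr)\la x,y\ra+i\Bigl(\frac1a+\frac1b\Bigr)\beta(x,y).
\]
So we obtain
\[
\frac2{\lambda_3}\,\beta_{1\bar2}=\frac{\lambda_1-\lambda_2}{\lambda_1\lambda_2}\,\beta_{1\bar3}\beta_{3\bar2}.
\]
Comparing with \eqref{7a} for $(j,k,l)=(1,\bar2,3)$ gives $\lambda_3^3(\lambda_1+\lambda_2)=2\lambda_1^2\lambda_2^2$. The cyclic permutations of this relation hold as well. Thus the three distinct real numbers $\lambda_j$ are roots of
\[
t^6-(\lambda_1+\lambda_2+\lambda_3)\,t^5+2(\lambda_1\lambda_2\lambda_3)^2 .
\]
The derivative of this polynomial changes sign only once, so it has at most two real roots. This contradiction completes the proof.
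\end{proof}

Theorems \ref{mainK}, \ref{main5} and \ref{main7} settle the problem of \cite[Section 6]{HO} in these dimensions.

\begin{cor}
Let $\ggo$ be a metric Lie algebra of dimension $5$ or $7$ with a strict CKY $2$-form. If $\dim\zz=1$, then $\zz=\RR\xi$. If $\dim\zz>1$, then $\ggo$ is one of the algebras $\mathfrak n_{\delta,r,1}$.
\end{cor}

\begin{rem}\label{open}
It is natural to ask whether the algebras $\mathfrak n_{\delta,r,\ve}$ are the only ones, in any dimension, with a non-closed strict CKY $2$-form. We have not been able to prove this. By our results, any further example has $n\geq9$, has a non-Killing associated vector, and satisfies $\theta\wedge\dd\omega\neq0$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{ABD} A. Andrada, M. L. Barberis, I. Dotti, \emph{Invariant solutions to the conformal Killing-Yano equation on Lie groups}, J. Geom. Phys. 94 (2015).
\bibitem{AD} A. Andrada, I. Dotti, \emph{Conformal Killing-Yano 2-forms}, Differential Geom. Appl. 58 (2018).
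\bibitem{AFV} A. Andrada, A. Fino, L. Vezzoni, \emph{A class of Sasakian 5-manifolds}, Transform. Groups 14 (2009); arXiv:0807.1800.
\bibitem{dBM} V. del Barco, A. Moroianu, \emph{Conformal Killing forms on 2-step nilpotent Riemannian Lie groups}, arXiv:2101.08622.
\bibitem{Be} A. Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem{BW} W. Boothby, H. C. Wang, \emph{On contact manifolds}, Ann. of Math. 68 (1958).
\bibitem{CD} B. Cappelletti-Montano, G. Dileo, \emph{Nearly Sasakian geometry and $SU(2)$-structures}, arXiv:1410.0942.
\bibitem{DDY} A. De Nicola, G. Dileo, I. Yudin, \emph{On nearly Sasakian and nearly cosymplectic manifolds}, arXiv:1603.09209.
\bibitem{Di} A. Diatta, \emph{Riemannian geometry on contact Lie groups}, Geom. Dedicata 133 (2008).
\bibitem{FI} T. Friedrich, S. Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. 6 (2002).
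\bibitem{Gr} A. Gray, \emph{The structure of nearly K\"ahler manifolds}, Math. Ann. 223 (1976).
\bibitem{HO} A. Herrera, M. Origlia, \emph{Invariant conformal Killing-Yano 2-forms on five dimensional Lie groups}, arXiv:2012.11054.
\bibitem{HO2} A. Herrera, M. Origlia, \emph{A survey on invariant conformal Killing forms on Lie groups}, arXiv:2312.16601.
\bibitem{MT} L. Mason, A. Taghavi-Chabert, \emph{Killing-Yano tensors and multi-Hermitian structures}, arXiv:0805.3756.
\bibitem{Se} U. Semmelmann, \emph{Conformal Killing forms on Riemannian manifolds}, Math. Z. 245 (2003).
\bibitem{Ta} S. Tachibana, \emph{On conformal Killing tensor in a Riemannian space}, T\^ohoku Math. J. 21 (1969).
\end{thebibliography}

\end{document}
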